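# Weisfeiler–Leman with Small Colour Classes: Algorithms and Complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The classical implementation of the $k$-dimensional Weisfeiler–Leman algorithm ($k$-WL) takes time $O(n^{k+1}\log n)$. For every fixed $k\ge2$, we compute the stable colouring of a graph with colour classes of size at most $s$ deterministically in time $O(s^{(k+2)^2}n^k\log n)$. For bounded $s$, this is within a logarithmic factor of the size of the output. We also give two reductions from clique detection, both with bounded $s$. Under the combinatorial clique hypothesis, combinatorial algorithms need time $n^{k-O(1/\sqrt k)}$ to decide whether $k$-WL distinguishes two graphs. For $k\ge3$, they need time $n^{k+1-o(1)}$ to decide whether two rounds of it do.

## 1 Introduction

Colouring tuples of vertices by their surroundings is a basic step in isomorphism testing and descriptive complexity [3, 7, 23]. The algorithm $k$-WL compares each of the $n^k$ tuples of a graph with every vertex, until the colouring stops changing. Many of these comparisons are redundant. For a simple example, take a graph whose vertex colour classes all have two elements. Think of each class as a bit that records whether an automorphism swaps its two vertices.

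- Perfect matchings between classes say that certain bits are equal. The algorithm 2-WL finds the consequences by inspecting every triple of classes, although a union–find structure would suffice.
- The algorithm 3-WL can also find relations such as $x+y=z$. If it finds both $x+y=z$ and $x+y=z'$, it goes on to find $z=z'$. However many classes are tied to the pair $x,y$ in this way, it is enough to look at one of them.

Removing such redundancy systematically would save the factor $n$ that separates the running time from the size of the output.

The complexity of $k$-WL is a long-standing question. Immerman and Lander gave the bound $O(n^{k+1}\log n)$ in 1990 [18, 19]. Curticapean, Liu, Neuen and Seppelt recently proved that, for $k\geq 3$, no deterministic multitape Turing machine decides in time $O(n^{k-1-\varepsilon})$ whether $k$-WL distinguishes two graphs [8]. To our knowledge, no polynomial improvement of the upper bound has been published, even for graphs with colour classes of bounded size. These include the standard hard instances for the algorithm [7, 14].

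In this paper, we determine the exponent of computing the stable colouring on graphs with small colour classes: it is $k$. There are three obstacles to generalising the example. Two classes may share only part of their information, the relations between them need not come from a group, and what they share changes during the computation. We therefore split the space of functions on each class into linear pieces, and run union–find on the pieces.

Our main contributions are as follows.

- We show how to maintain such a decomposition so that each piece is updated only $O(\log n)$ times (Section 3).
- We compute the stable colouring in time $O(s^{(k+2)^2}n^k\log n)$, where $s$ bounds the size of the colour classes (Section 4). This is $n^{k+o(1)}$ when $s=n^{o(1)}$, and a polynomial improvement when $s\le n^{(1-\varepsilon)/(k+2)^2}$.
- We show that, for combinatorial algorithms and under the clique hypothesis, the exponent of the decision problem is at least $k-O(1/\sqrt k)$. It exceeds $k-1$ for all $k\geq 19$ (Section 5).
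- In the same sense, we show that two rounds of $k$-WL already have exponent $k+1$ (Section 5). Thus the stable colouring is cheaper than its second approximation.

The algorithm is unconditional. It gives no improvement when the colour classes are large. Section 2 fixes notation, Section 6 discusses earlier work, and Section 7 lists open questions. Deferred proofs are in the appendix.

## 2 Preliminaries

We fix $k\ge2$, and constants in $O$-notation depend only on $k$. We use a word RAM with $O(\log n)$-bit words.

**Graphs.** A graph may carry colours on its vertices and on its ordered pairs of vertices. We write $V$ for its $n$ vertices and $\mathcal C$ for its vertex colour classes, which have size at most $s$, where $2\le s\le n$. For $T\in\mathcal C^j$, let $V_T=T_1\times\dots\times T_j$. For a tuple $v$, we write $v[i/u]$ for the result of replacing its $i$-th entry by $u$, and $v\setminus i$ for the result of deleting that entry.

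**Refinement.** The colour $\chi_0(v)$ of $v\in V^k$ records the equalities, adjacencies and colours among its entries. Each round puts

$$\chi_{r+1}(v)=\Big(\chi_r(v),\ \{\!\{\,(\chi_r(v[1/u]),\dots,\chi_r(v[k/u])) : u\in V\,\}\!\}\Big).$$

The *stable colouring* is the limit of the induced partitions of $V^k$. We say that $r$ rounds *distinguish* two graphs if some value of $\chi_r$ occurs a different number of times in them. Let $\mathsf C^{k+1}$ be first-order logic with counting quantifiers and $k+1$ variables.

**Theorem 1** ([7, 18]). *Two $k$-tuples, from the same graph or from different graphs, have the same colour in every round if and only if they satisfy the same formulas of $\mathsf C^{k+1}$. Two graphs are distinguished in some round if and only if a sentence of $\mathsf C^{k+1}$ distinguishes them.*

**Definable functions.** Choose a prime $p$ with $s^k<p\le2s^k$, and let $\mathbb F=\mathbb F_p$. For $j\le k$, a function $V^j\to\mathbb F$ is *definable* if each of its level sets is defined in the given graph by a formula of $\mathsf C^{k+1}$. Functions on $V_T$ are extended by zero, and sets are identified with their indicator functions.

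A *ridge* is a tuple in $\mathcal C^{k-1}$. A *carrier* is a colour class $C$, with $V_C=C$, or a ridge. We keep the two notions distinct even when $k=2$. For a carrier $X$ and a class $C$, a matrix indexed by $V_X\times C$ or $C\times V_X$ is a function of at most $k$ vertices. It therefore makes sense to call it definable.

**Lemma 2.** *Definable functions are closed under linear combinations and under permuting arguments. Moreover:*

1. *If $F_1,\dots,F_r$ are definable functions, each of at most $k$ of the variables $x_1,\dots,x_{k+1}$, then $\sum_{x_{k+1}}F_1\cdots F_r$ is definable.*
2. *For classes $C,D$ and a carrier $X$, products of definable matrices of the shapes $(V_X\times C)(C\times D)$, $(D\times C)(C\times V_X)$ and $(C\times V_X)(V_X\times D)$ are definable.*

*Proof.* Level sets of linear combinations and of products are Boolean combinations of level sets. The sum in (1) is determined by how many $x_{k+1}$ give the product each value, which counting quantifiers express. Each product in (2) involves at most $k+1$ variables, so (2) follows by summing out one variable at a time. ∎

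## 3 Types and copies

In this section, we introduce the data structure that records what different carriers have in common. A type is a vector space, given as the image of an idempotent. A copy embeds it as a direct summand of the functions on a carrier.

**Definition 3.** A *type* $\tau$ consists of a class $C_\tau$, a nonzero definable idempotent $e_\tau\in\mathbb F^{C_\tau\times C_\tau}$, and a linear space $E_\tau$ of definable matrices of the same shape. A *copy* $a$ of $\tau$ in a carrier $X$ is a pair of definable matrices $I_a\in\mathbb F^{V_X\times C_\tau}$ and $O_a\in\mathbb F^{C_\tau\times V_X}$ with

$$I_ae_\tau=I_a,\qquad e_\tau O_a=O_a,\qquad O_aI_a=e_\tau .$$

We put $\Pi_X=\sum_a I_aO_a$, summing over the copies in $X$. A *decomposition* is a collection of types and copies such that:

- (D1) $O_aI_b=0$ for distinct copies $a,b$ in the same carrier;
- (D2) $\Pi_C$ is the identity for every class $C$;
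- (D3) every type has a copy in some class.

The matrices $I_aO_a$ in a carrier $X$ are nonzero orthogonal idempotents, so $X$ contains at most $|V_X|$ copies. The *initial decomposition* has one type $\tau$ and one copy $a$ for each class, with $e_\tau=I_a=O_a=1$ and $E_\tau=0$. It has no copies in ridges.

**Example 4.** The functions on a two-element class split into the constants and the multiples of the sign vector $(1,-1)$. A matching between two classes allows their sign lines to be copies of one type. For $k=3$, the relation $x+y=z$ places a copy of the sign type of $z$ in the ridge $(x,y)$, spanned by the product of the two signs.

**Absorbing a relation.** We want every known relation to respect the decomposition.

**Definition 5.** Let $W$ be a ridge and $C$ a class. A definable matrix $B\in\mathbb F^{V_W\times C}$ is *absorbed* if the following hold for all copies $a$ in $W$ and $b$ in $C$:

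- (A1) $\Pi_WB=B$;
- (A2) $O_aBI_b=0$ if $a$ and $b$ have different types;
- (A3) $O_aBI_b\in E_\tau$ if both have type $\tau$.

An absorbed matrix equals $\Pi_WB\Pi_C$, and so

$$B=\sum_{a,b\text{ of the same type}} I_a\,(O_aBI_b)\,O_b. \tag{1}$$

When a condition fails, the following version of Fitting's lemma finds a common summand. This is where we use $p>s^k$.

**Lemma 6.** *Let $X$ be a carrier, $D$ a class, and $M\in\mathbb F^{V_X\times D}$ nonzero and definable. Let $e$ and $Q$ be idempotent matrices with $Me=M=QM$. Suppose that $e$ is definable, and that $ZQ$ is definable for every definable $Z\in\mathbb F^{D\times V_X}$. Then we can compute definable matrices $I$ and $O$ such that $e'=OI$ is a nonzero idempotent and*

$$ee'=e'e=e',\qquad QI=I=Ie',\qquad OQ=O=e'O.$$

**Splitting and merging.** We change a decomposition using two operations.

Let $e'$ be a nonzero definable idempotent with $e_\tau e'=e'e_\tau=e'$. *Splitting* $\tau$ at $e'$ does nothing if $e'=e_\tau$. Otherwise, it discards $\tau$ and creates two types on $C_\tau$, with idempotents $e'$ and $e''=e_\tau-e'$ and zero spaces $E$. Each copy $a$ of $\tau$ is replaced by the two copies $(I_ae',e'O_a)$ and $(I_ae'',e''O_a)$.

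Let $\sigma\ne\tau$, and let $I,O$ be definable with $OI=e_\tau$ and $IO=e_\sigma$. By symmetry, assume that $\sigma$ has at most as many copies as $\tau$. *Merging* discards $\sigma$ and *moves* each of its copies $a$ to $\tau$, replacing $(I_a,O_a)$ by $(I_aI,OO_a)$.

**Repairs.** Suppose that $B$ is not absorbed. A *repair* is one of the following steps.

1. Suppose that (A1) fails. By (D2), some copy $b$ in $C$, of type $\tau$, has $M=(1-\Pi_W)BI_b\neq0$. Apply Lemma 6 with $e=e_\tau$ and $Q=1-\Pi_W$. Split $\tau$ at $e'$, and add $(I,O)$ to $W$ as a copy of the type with idempotent $e'$.
2. Suppose that (A2) fails for $a$ of type $\sigma$ and $b$ of type $\tau$. Apply Lemma 6 to $M=O_aBI_b$ with $e=e_\tau$ and $Q=e_\sigma$. Split $\tau$ at $OI$ and $\sigma$ at $IO$, and merge the two types with these idempotents.
3. Suppose that (A3) fails. Enlarge $E_\tau$ by $O_aBI_b$.

A copy is *touched* when a repair creates it or moves it.

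**Lemma 7.** *Repairs turn decompositions into decompositions. Any sequence of repairs from the initial decomposition has length $O(n^{k-1}+ns^2)$ and involves at most $3n$ types. It touches copies in a given carrier $X$ at most $O(|V_X|\log n)$ times in total.*

## 4 Computing the stable colouring

For each $T\in\mathcal C^k$, we maintain a partition $P_T$ of $V_T$, initially given by $\chi_0$. For $1\le i\le k$, a block of $P_T$ can be read as a 0/1 matrix with rows indexed by $V_{T\setminus i}$ and columns indexed by $T_i$. We call this its *$i$-th matrix*.

A round of $k$-WL pairs every $T$ with every class $C$. We avoid this by letting $T$ and $C$ meet in a table indexed by types.

**Requests and supplies.** A *request* is a tuple $T\in\mathcal C^k$ together with copies $a_1,\dots,a_k$, where $a_i$ lies in the ridge $T\setminus i$. A *supply* is a class $C$ together with copies $b_1,\dots,b_k$ in $C$, not necessarily distinct. The *key* of either is the list of the types of its copies.

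A supply with key $(\tau_1,\dots,\tau_k)$, together with matrices $M_i\in E_{\tau_i}$, determines a *star tensor* on $C_{\tau_1}\times\dots\times C_{\tau_k}$:

$$N(r_1,\dots,r_k)=\sum_{u\in C}\ \prod_{i=1}^k (M_iO_{b_i})(r_i,u).$$

To *apply* a tensor $N$ to a request with the same key is to split the blocks of $P_T$ according to the values of

$$t_N(v)=\sum_{r_1,\dots,r_k}N(r_1,\dots,r_k)\prod_{i=1}^k I_{a_i}(v\setminus i,\,r_i).$$

For the star tensor above, exchanging the sums gives

$$t_N(v)=\sum_{u\in C}\ \prod_{i=1}^k (I_{a_i}M_iO_{b_i})(v\setminus i,\,u). \tag{2}$$

The function $t_N$ is linear in $N$. The star tensors of one key span a space of dimension at most $s^k$, however many classes supply them. This is the source of the saving.

**The algorithm.** For each key, we store a list of requests and a basis of a space of tensors. Both are initially empty.

- To *file a request*, put it on the list of its key and apply every tensor in the basis to it.
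- To *file a supply*, compute its star tensors, with each $M_i$ ranging over a basis of $E_{\tau_i}$. Whenever one lies outside the stored space, add it to the basis and apply it to every request on the list.

We start from the initial decomposition, with every pair $(T,i)$ marked as *dirty*. While there is a dirty pair $(T,i)$, we check whether the $i$-th matrices of all blocks of $P_T$ are absorbed. If they are, the pair becomes clean. If one is not, we perform one repair for it, and then do the following.

1. File every current request and supply that contains a copy touched by the repair.
2. If the repair enlarged $E_\tau$, file every supply that contains a copy of $\tau$.
3. Mark $(T',i')$ as dirty if $P_{T'}$ was refined, or if a copy in $T'\setminus i'$ or in $T'_{i'}$ was touched.

A copy is split or moved only when its type is discarded. A key containing a discarded type is never used again, so the lists we consult hold only current requests.

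**Lemma 8** (Soundness). *At all times, every block of every $P_T$ is definable.*

*Proof.* This holds initially, and Lemma 7 applies as long as it holds. Every stored tensor is a star tensor formed from definable matrices $M_iO_{b_i}$, even if its supply has since disappeared. By Lemma 2(2), the matrices in (2) are definable. By Lemma 2(1), so is $t_N$. ∎

**Lemma 9** (Completeness). *When the algorithm stops, two tuples in the same block have the same colour in every round.*

*Proof.* A matrix that is absorbed stays absorbed until a copy in one of its two carriers is touched. Hence all matrices of all blocks are absorbed at the end. By the filing rules and multilinearity, the space stored under a current key contains every star tensor of every current supply with that key. A basis of this space has been applied to every current request with that key.

Fix $T\in\mathcal C^k$, a class $C$, and a block $B_i$ of $P_{T[i/C]}$ for each $i$. Identify $B_i$ with its $i$-th matrix. For $v\in V_T$, consider

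$$c(v)=\#\{u\in C: v[i/u]\in B_i\text{ for all }i\}=\sum_{u\in C}\prod_{i=1}^kB_i(v\setminus i,u).$$

Reduce modulo $p$ and expand each $B_i$ by (1). This writes $c$ as a sum of functions of the form (2), with $M_i=O_{a_i}B_iI_{b_i}\in E_{\tau_i}$. Each of them is constant on the blocks of $P_T$. Since $0\le c(v)\le s<p$, the integer $c(v)$ is constant on these blocks too.

Thus a round of refinement does not split the final partition. That partition refines $\chi_0$, so by induction it refines every $\chi_r$. ∎

**Running time.** The costs are charged to touched copies. A touch in a ridge affects $O(n)$ tuples $T$, and a touch in a class affects $O(n^{k-1})$. The details are in Appendix B.

**Lemma 10.** *The algorithm stops after $O(s^{(k+2)^2}n^k\log n)$ steps.*

**Theorem 11.** *For fixed $k\ge2$, the stable $k$-WL colouring of an $n$-vertex graph with colour classes of size at most $s$ can be computed deterministically in time $O(s^{(k+2)^2}n^k\log n)$.*

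*Proof.* By Lemma 8 and Theorem 1, every final block is a union of stable classes. By Lemma 9, it lies inside one stable class. Lemma 10 gives the time bound. ∎

The input need not come with small classes. We may first run $(k-1)$-WL in time $O(n^k\log n)$ and add the resulting vertex colours. These are definable, so the stable colouring does not change. Theorem 11 therefore also holds when $s$ is the size of the largest vertex class left by $(k-1)$-WL.

**Corollary 12.** *Whether $k$-WL distinguishes two $n$-vertex graphs with colour classes of size at most $s$ can be decided in time $O(s^{(k+2)^2}n^k\log n)$.*

## 5 Lower bounds

The colouring has $n^k$ entries, but the decision problem has a one-bit answer and might be much easier. We now give evidence that it is not.

The *combinatorial clique hypothesis* [1] states that, for fixed $K\geq3$ and $\varepsilon>0$, no combinatorial algorithm finds a $K$-clique in an $N$-vertex graph in time $O(N^{K-\varepsilon})$. Here "combinatorial" informally excludes fast matrix multiplication and related methods, which our algorithm does not use. The reductions below are unconditional. Their input is a $K$-partite graph with each part identified with $\mathbb Z_N$, where $N\ge2$.

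**From equations to graphs.** We use a variant of the construction of Cai, Fürer and Immerman [7]. Given a system of linear equations over $\mathbb F_2$, let $G_1$ have a vertex $(e,\alpha)$ of colour $e$ for each equation $e$ and each assignment $\alpha$ to its variables that satisfies it. Vertices of different colours are adjacent if their equations share a variable and their assignments agree on all shared variables.

Let $G_0$ be built in the same way with all right-hand sides set to zero. Each class of $G_0$ has a *zero vertex*, and two zero vertices are adjacent whenever their equations share a variable.

Write $\mathrm{var}(X)$ for the variables of a set $X$ of equations. For $|X|\le k$, an assignment on $\mathrm{var}(X)$ is *0-good* if it satisfies $X$. It is *$(r+1)$-good* if it is $r$-good and, for every equation $e$, it has an extension to $\mathrm{var}(X\cup\{e\})$ that is $r$-good on every subset of $X\cup\{e\}$ of size at most $k$.

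**Lemma 13.** *If every set of at most $k$ equations has an $r$-good assignment, then $r$ rounds do not distinguish $G_0$ and $G_1$.*

**Rows and tests.** Both reductions have the following form. There are $k+1$ *sorts* $c\in\{0,\dots,k\}$. A *row* of sort $c$ is a map $a:J_c\to\mathbb Z_N$, where $J_c$ is a fixed finite set.

There is a constant number of *tests*. A test $j$ omits one sort $m_j$ and inspects a subset $I_{j,c}\subseteq J_c$, possibly empty, for each $c\ne m_j$. It has a set of *witnesses* $w=(w_c)_{c\ne m_j}$, where $w_c:I_{j,c}\to\mathbb Z_N$.

We introduce a variable $x_{j,c,\lambda}$ of sort $c$ for each test $j$, each $c\neq m_j$ and each $\lambda:I_{j,c}\to\mathbb Z_N$. Each row $a$ of sort $c$ has a *row equation*, and each witness $w$ of $j$ has a *witness equation*:

$$\sum_{j:\,m_j\ne c}x_{j,c,\,a|I_{j,c}}=0,\qquad\qquad \sum_{c\ne m_j}x_{j,c,w_c}=\beta_j .$$

Here $\beta_j=1$ for one fixed test $j_0$, and $\beta_j=0$ otherwise. We identify rows with their equations. A witness equation is *covered* by $X$ if all its variables lie in $\mathrm{var}(X)$.

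Suppose that $k+1$ rows, one of each sort, cover a witness equation of every test. Then these rows and witness equations are jointly unsatisfiable, because each variable occurs twice and the right-hand sides sum to 1. We call this a *conflict*.

**Two rounds.** In the first reduction, the tests check the edges of a clique directly.

**Theorem 14.** *Let $k\ge3$ and $K=2(k+1)$. From a $K$-partite graph with parts of size $N$, we can construct in time $O(n^2)$ two graphs with $n=\Theta(N^2)$ vertices and colour classes of size $O(1)$. Two rounds of $k$-WL distinguish them if and only if the input has a $K$-clique.*

*Proof.* Give each sort two of the $K$ parts as its set $J_c$. For every pair $I$ of parts and every sort $m$ that holds neither, there is a test $(m,I)$. It omits $m$ and inspects $I\cap J_c$, and its witnesses are the edges between the two parts. The system consists of all row and witness equations.

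A clique gives a conflict. In $G_0$, let $v$ list the zero vertices of its rows of sorts $1,\dots,k$, and let $u$ be the zero vertex of its row of sort 0. Suppose that $\chi_2(v)=\chi_2(v')$ for a tuple $v'$ of $G_1$. Then $\chi_1(v)=\chi_1(v')$, and some $u'$ satisfies $\chi_1(v[i/u])=\chi_1(v'[i/u'])$ for all $i$.

The vertices $v',u'$ give an assignment satisfying the $k+1$ rows. For each test, the $k$ zero vertices that it inspects have a common neighbour in the class of its witness equation. The colour $\chi_1$ records this, so the assignment also satisfies all the witness equations of the conflict. This is impossible. The converse is Lemma 17 in Appendix C. ∎

**Arbitrarily many rounds.** This construction fails for the stable colouring, for the reason seen in the introduction: two witnesses that differ in only one sort identify two variables. We prevent this with checksums, and we replace each witness equation by a gadget that can only be traversed using all $k+1$ variables of the logic.

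**Theorem 15.** *Let $D\ge5$ and $k+1\ge D(D-1)$. Put $L=(D-2)k$ and $K=(k+1)L-Dk$. From a $K$-partite graph with parts of size $N$, we can construct in time $O(n^2)$ two graphs with $n=\Theta(N^L)$ vertices and colour classes of size $O(1)$. They are distinguished by $k$-WL if and only if the input has a $K$-clique.*

*Proof.* Take $Dk$ *columns*, in $D$ groups of $k$. Assign to each sort a pair of groups, using every pair at least twice. The columns in these two groups are *hidden* from the sort, and the other $L$ columns form $J_c$. Thus

$$\text{any two columns are both hidden from at least two sorts.}\tag{3}$$

An *entry* is a pair $(c,i)$ with $i\in J_c$. Designate one entry in each column as its checksum. Identify the remaining $K$ entries with the parts of the input graph.

For every sort $m$ and every pair $I$ of columns hidden from $m$, there is a test $(m,I)$. It omits $m$ and inspects $I\cap J_c$. A witness fills all entries of the two columns so that each column sums to zero in $\mathbb Z_N$ and any two non-checksum entries are adjacent vertices. A test has at most $N^{2k}\le N^L$ witnesses. Because of the zero sums,

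$$\text{distinct witnesses of one test differ in at least two sorts.}\tag{4}$$

Replace the equation of each witness $w$ of $j$ by $k$ *gadget equations*, one of each sort $c\ne m_j$:

$$x_{j,c,w_c}+\sum_{c'\notin\{c,m_j\}}y_{j,w,\{c,c'\}}=\beta_{j,c}.$$

The variables $y$ are new, and the constants $\beta_{j,c}$ are chosen to sum to $\beta_j$. The $k$ equations therefore sum to the witness equation. The system consists of all row and gadget equations.

A clique, completed by its checksums, gives a conflict. Consider the sentence that first picks a vertex in the class of each of its $k+1$ rows. Then, separately for each test $j$, it frees the variable of the row of sort $m_j$ and goes through the sorts $c\ne m_j$ in turn. For each $c$, it uses the free variable to pick a vertex in the class of the gadget equation of sort $c$. It requires this vertex to be adjacent to the vertex of row $c$ and to the earlier gadget vertices of $j$. It then frees the variable of row $c$.

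This sentence has $k+1$ variables, and the zero vertices make it true in $G_0$. If it held in $G_1$, the vertices picked for the rows would satisfy every equation of the conflict. So it distinguishes the graphs. The converse is Lemma 19 in Appendix C. ∎

Since $K/L=k-2/(D-2)$, the two theorems have the following consequence.

**Corollary 16.** *Assume the combinatorial clique hypothesis, and let $\varepsilon>0$. The following hold even for colour classes whose size is bounded in terms of $k$.*

1. *For $k\ge3$, no combinatorial algorithm decides in time $O(n^{k+1-\varepsilon})$ whether two rounds of $k$-WL distinguish two graphs.*
2. *For $D\geq5$ and $k+1\ge D(D-1)$, no combinatorial algorithm decides in time $O(n^{k-2/(D-2)-\varepsilon})$ whether $k$-WL distinguishes two graphs.*

The exponent in (2) is $k-2/3$ for $D=5$, which covers all $k\ge19$. For the largest admissible $D$, it is $k-O(1/\sqrt k)$.

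## 6 Related work

The bound $O(n^{k+1}\log n)$ comes from processing only the smaller parts of a split class [18, 19]. For $k=1$, Berkholz, Bonsma and Grohe proved the corresponding bound optimal among partition refinement algorithms [4]. Graphs with small colour classes have been studied in depth, but mainly with regard to isomorphism [15] and to which graphs $k$-WL identifies [13, 21].

Our decomposition is closest in spirit to work on the number of rounds. Lichter, Ponomarenko and Schweitzer bounded that number for $k=2$ using chains of semisimple matrix algebras [20]. Grohe, Lichter and Neuen extended the method to all $k$ [16], and Döring and Neuen obtained the bound $O(n^{k-1})$ [9]. These results do not lower the exponent of the running time. Extracting common summands from non-nilpotent maps is a standard technique in module isomorphism testing [6]. Filing objects under the names of their components, and renaming the smaller component, follows the congruence closure algorithm of Downey, Sethi and Tarjan [10].

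The strongest earlier lower bound is the exponent $k-1$ of [8]. It is unconditional, so it is incomparable with Corollary 16. That paper also protects parity constraints with zero-sum addresses. In Theorem 15, each test sees only a small part of each row, which is what allows the exponent to approach $k$. A preprint by OpenAI [22] uses parity graphs to detect a compatible choice from $k+1$ domains in two rounds, and derives lower bounds of the form $n^{\Omega(k)}$ under an exponential time hypothesis. Theorem 14 has a similar form, with a construction small enough to give the exact exponent. Its arrangement of rows and tests resembles the bounded-treewidth patterns of Bringmann and Slusallek [5]. We state our bounds for combinatorial algorithms because algebraic methods beat exhaustive search for cliques, and now also for hypercliques [2, 12].

## 7 Conclusion and Future Work

We have shown that the stable $k$-WL colouring can be computed in time $O(n^k\log n)$ when the colour classes have bounded size, and in time $n^{k+o(1)}$ when they have size $n^{o(1)}$. By Theorem 1 and [11], the same bounds hold for testing $\mathsf C^{k+1}$-equivalence and equality of homomorphism counts from graphs of treewidth at most $k$.

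The main remaining question concerns large colour classes. There the space of star tensors is too big for our argument, and we do not improve on the exponent $k+1$. A first step would be to reduce the factor $s^{(k+2)^2}$ to $s^{O(k)}$.

A second question is the exact exponent of the decision problem for each fixed $k$. For bounded classes and combinatorial algorithms, our results place it conditionally between $k-O(1/\sqrt k)$ and $k$. Algebraic algorithms might do better.

## A Proofs from Section 3

**Proof of Lemma 6.** Choose a nonzero value $\gamma$ of $M$. Let $S$ be its level set, and let $Z$ be the transpose of the indicator matrix of $S$. Then $Z$ is definable. Also $\operatorname{tr}(ZM)=\gamma|S|\ne0$, because $0<|S|\le s^k<p$.

Put $Z'=eZQ$ and $A=Z'M=eZM$. Both are definable. We have $A=eAe$ and $\operatorname{tr}A=\operatorname{tr}(ZMe)\neq0$, so $A$ is not nilpotent. Its minimal polynomial is therefore $x^rg(x)$, with $g$ nonconstant and $g(0)\ne0$.

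By the Chinese remainder theorem, there is a polynomial $h$ such that $xh(x)$ is 1 modulo $g$ and 0 modulo $x^{r+1}$. Then $e'=Ah(A)$ is a nonzero idempotent, and $ee'=e'e=e'$. Put

$$I=Me',\qquad O=e'h(A)Z'.$$

These are definable by Lemma 2, and $OI=e'h(A)Ae'=e'$. The remaining identities follow from $QM=M$, $Z'Q=Z'$ and $e'e'=e'$. ∎

**Proof of Lemma 7.** *Validity.* Splitting preserves Definition 3 and every $\Pi_X$, because $e'$ and $e''$ are orthogonal idempotents with sum $e_\tau$. For merging, a moved copy satisfies

$$(OO_a)(I_aI)=Oe_\sigma I=e_\tau,\qquad (I_aI)(OO_a)=I_aO_a.$$

It also satisfies $I_aIe_\tau=I_ae_\sigma I=I_aI$, and likewise $e_\tau OO_a=OO_a$. Condition (D1) is inherited. All new matrices are definable by Lemma 2.

In repair 1, the matrix $\Pi_W$ itself need not be definable. However,

$$M=BI_b-\sum_aI_a\big(O_a(BI_b)\big)\qquad\text{and}\qquad ZQ=Z-\sum_a(ZI_a)O_a$$

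are definable, so Lemma 6 applies. For every other copy $a$ in $W$, we have $O_aQ=0$ and $QI_a=0$. Since $I=QI$ and $O=OQ$, the new copy satisfies (D1).

In repair 2, the matrix $IO$ is definable and idempotent. It is nonzero because $O(IO)I=e'$. It satisfies $e_\sigma IO=IO=IOe_\sigma$. So both splits and the merge are allowed.

*Counting.* The number of copies in a carrier never decreases, and is at most $|V_X|$. By (D3), every nontrivial split adds a copy to some class. There are thus at most $n$ such splits, and at most $3n$ types.

Repair 1 adds a copy to a ridge, so it occurs at most $\sum_W|V_W|=n^{k-1}$ times. Repair 2 discards a type, so it occurs at most $3n$ times. Repair 3 occurs at most $s^2$ times per type.

Each event that creates copies in $X$ creates at most two and raises their number by one. So $O(|V_X|)$ copies ever exist in $X$. During the life of a copy, the number of copies sharing its type never decreases, and it at least doubles when the copy is moved. There are at most $n+n^{k-1}$ copies at any time, so each is moved $O(\log n)$ times. ∎

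## B Proofs from Section 4

**Proof of Lemma 10.** Number the types from 1 to $3n$, and store the keys in an array of size $(3n)^k$. Each type keeps a list of its copies, and each carrier a list of the copies it contains. Linear spaces are kept in echelon form. Initialisation, including finding $p$ and tabulating inverses, takes time $O(n^k+s^{2k})$. We bound the remaining work using Lemma 7.

*Requests.* Each of the at most $n^{k-1}$ ridges sees $O(s^{k-1}\log n)$ touches. Each touch files $O(n\,s^{(k-1)^2})$ requests. A filed request meets at most $s^k$ tensors while it is on its list, and each application costs $O(s^{2k})$. The total is $O(s^{k^2+2k}n^k\log n)$.

*Supplies.* In each class, there are $O(s\log n)$ pairs consisting of a copy and a type that it has at some time. Each pair triggers at most $s^2+1$ filings of $O(s^{k-1})$ supplies. A supply has at most $s^{2k}$ star tensors to compute, and each is computed and tested in time $O(s^{2k})$. The total is $O(s^{5k+2}n\log n)$.

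*Checks.* Testing one matrix for absorption takes time $O(s^{2k+2})$, so checking a pair $(T,i)$ takes time $O(s^{3k+2})$. A pair is marked dirty $O(s^k\log n)$ times, since $P_T$ is refined fewer than $s^k$ times. Checks that end with a clean pair therefore cost $O(s^{4k+2}n^k\log n)$ in total.

*Repairs.* There are $O(n^{k-1}+ns^2)$ repairs. Each costs $O(s^{3k+2})$, including the check that precedes it, plus $O(s^{k+1})$ for each touched copy. When $E_\tau$ grows, we also scan the copies of $\tau$. This adds $O(s^2)$ per touched or initial copy.

For $k\ge2$, all these bounds are $O(s^{(k+2)^2}n^k\log n)$. ∎

**Proof of Corollary 12.** Let $U$ be the disjoint union of the graphs $G$ and $H$, with a new colour on the pairs that cross between them. Its classes have size at most $2s$, so Theorem 11 applies. We claim that $G$ and $H$ are indistinguishable exactly when a tuple inside $G$ and a tuple inside $H$ have the same stable colour in $U$.

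By induction on $r$, the colour $\chi_r$ in $U$ of a tuple inside one graph determines its colour $\chi_r$ in that graph. Indeed, the new pair colour identifies the vertices $u$ to be omitted from the multiset. So two such tuples with the same stable colour satisfy the same formulas in their own graphs. In particular, $G$ and $H$ satisfy the same sentences.

Conversely, suppose that they satisfy the same sentences. Then Duplicator wins the bijective $(k+1)$-pebble game on $G$ and $H$, which characterises $\mathsf C^{k+1}$-equivalence [17]. She wins on $U$ and $U$ by exchanging the two sides and following this strategy on each. This strategy matches a tuple inside $G$ with a tuple inside $H$ of the same stable colour. ∎

## C Proofs from Section 5

**Proof of Lemma 13.** Let $v=((e_1,\alpha_1),\dots,(e_k,\alpha_k))$ be a tuple of $G_0$, and let $\gamma$ satisfy $\{e_1,\dots,e_k\}$. Adding $\gamma$ to every $\alpha_i$ gives a tuple $v+\gamma$ of $G_1$ with the same colour $\chi_0$.

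We show by induction that adding an $r$-good assignment preserves $\chi_r$. If $\gamma$ is $(r+1)$-good, choose a suitable extension $\gamma_e$ for each equation $e$. The maps $u\mapsto u+\gamma_e$ on the classes form a bijection from $G_0$ to $G_1$. By the induction hypothesis, it matches the multisets defining $\chi_{r+1}(v)$ and $\chi_{r+1}(v+\gamma)$.

Choosing one $r$-good assignment for each $k$-tuple of equations now gives a bijection between the $k$-tuples of the two graphs that preserves $\chi_r$. ∎

**Lemma 17.** *In the construction of Theorem 14, if the input has no $K$-clique, then every set $X$ of at most $k$ equations has a 2-good assignment.*

*Proof.* Some sort $c$ has no row in $X$. Consider the connected bipartite graph that joins each test $j$ to the sorts other than $m_j$. Choose a path from $j_0$ to $c$, and set $x_{j,c',\lambda}=1$ exactly when $jc'$ is an edge of the path. The resulting assignment $\gamma$ violates the rows of sort $c$ and satisfies all other equations.

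It suffices to show that, for every $e$, the restriction of $\gamma$ to $\mathrm{var}(X)$ has an extension satisfying $X\cup\{e\}$ that can be further extended to satisfy any one equation $z$. We use two facts. An equation other than a row of sort $c$ contains at most one variable of sort $c$. Also, each row of sort $c$ has more than $k+1$ variables outside any other given row of that sort, because each part occurs in at least $(2k+1)(k-1)$ tests.

Suppose that $e$ is not a row of sort $c$. Extend by $\gamma$. If $z$ is a row of sort $c$, it has a variable outside $\mathrm{var}(X\cup\{e\})$, which we use to satisfy it. For any other $z$, extend by $\gamma$ again.

Suppose that $e$ is a row of sort $c$. We claim that some test $j$ with $m_j\ne c$ has no witness equation covered by $X\cup\{e\}$, and that the variable $t$ of $e$ belonging to $j$ is not in $\mathrm{var}(X)$.

- Suppose that $X$ consists of one row of each other sort. Every pair of parts is inspected by a test with $m_j\neq c$. If all these tests had covered witnesses, the rows would form a clique. So a suitable $j$ exists.
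- Otherwise, some sort $c'\ne c$ has no row in $X$. There are $(k-1)\binom{2k}2>k$ tests with $m_j\notin\{c,c'\}$. Choose one that has no witness equation in $X$. None of its variables of sort $c'$ lies in $\mathrm{var}(X\cup\{e\})$, and $t\notin\mathrm{var}(X)$.

Extend by $\gamma$ and flip $t$. This satisfies $X\cup\{e\}$. If $z$ is another row of sort $c$, or a witness equation containing $t$, then it has a variable outside $\mathrm{var}(X\cup\{e\})$, which we use to satisfy it. Any other $z$ outside $X\cup\{e\}$ is satisfied by extending with $\gamma$. ∎

The last two lemmas concern the construction of Theorem 15. There, an equation of sort $c$ contains only $x$-variables of sort $c$, and at most one for each test. By (3), distinct rows of one sort differ in the variables of two tests with different omitted sorts.

**Lemma 18.** *Let $Y$ be a set of at most two equations of sort $c$. Any assignment to the $x$-variables of $Y$ that satisfies the rows in $Y$ extends to a solution of all rows of sort $c$.*

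*Proof.* Choose distinct rows $a,a'$ of sort $c$, assigning one to each member of $Y$, so that the member is that row or has its $x$-variable in that row. A chosen row outside $Y$ has at least two variables that are not in the other row, and at most one of them is assigned. We can therefore extend the assignment to satisfy both $a$ and $a'$.

By linear algebra, it remains to show that any sum of rows supported on the variables of $a$ and $a'$ lies in the span of these two rows. Let $A$ be the set of rows in the sum. For $I\subseteq J_c$, let $\mu_I(\lambda)$ be the parity of the number of rows in $A$ that restrict to $\lambda$ on $I$. The coefficients of the sum are values of $\mu_I$ with $|I|\le2$. By (3), every pair $I\subseteq J_c$ is inspected by some test, so $\mu_I$ is supported on $\{a|I,\,a'|I\}$.

Choose a column $i$ with $a(i)\neq a'(i)$. By adding $a$ or $a'$ or both to the sum, we may assume that $\mu_{\{i\}}=0$. For every other column $i'$, the two possible support points of $\mu_{\{i,i'\}}$ differ at $i$, so $\mu_{\{i,i'\}}=0$. Hence $\mu_I=0$ whenever $|I|\le1$.

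For any pair $I$, the support of $\mu_I$ lies in a single point or in two points that differ in some column. In both cases, the vanishing of the smaller marginals gives $\mu_I=0$. So the modified sum is zero. ∎

**Lemma 19.** *In the construction of Theorem 15, if the input has no $K$-clique, then every set of at most $k$ equations has an assignment that is $r$-good for all $r$.*

*Proof.* For $|X|\le k+1$, call an assignment on $\mathrm{var}(X)$ *admissible* if:

- (a) it satisfies the gadget equations in $X$;
- (b) for each sort $c$, its values on the $x$-variables of sort $c$ extend to a solution of all rows of sort $c$;
- (c) it satisfies every witness equation covered by $X$.

An admissible assignment satisfies $X$. The empty assignment is admissible, and restrictions of admissible assignments are admissible. It therefore suffices to extend an admissible assignment on $X$, where $|X|\le k$, to any further equation $e$. Let $c$ be the sort of $e$. Call a witness equation *new* if it is covered by $X\cup\{e\}$ but not by $X$.

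*The $x$-variables.* If there is no new witness equation, extend using (b). Otherwise, $X$ contains equations of $k-1$ sorts other than $c$, and so at most one equation of sort $c$.

By (4), covering two witnesses of the same test requires at least $k+2$ equations. Distinct new witness equations thus belong to distinct tests, and involve distinct variables of $\mathrm{var}(e)\setminus\mathrm{var}(X)$. *Prescribe* these variables so that (c) holds.

By Lemma 18, condition (b) will hold provided that we satisfy $e$ when it is a row. For this, we need a variable of $\mathrm{var}(e)\setminus\mathrm{var}(X)$ that is not prescribed. There are two cases.

- Suppose that $X$ contains an equation $e'$ of sort $c$. Then exactly one sort $m$ is absent from $X\cup\{e\}$, and only tests omitting $m$ have new witness equations. But $\mathrm{var}(e)\setminus\mathrm{var}(e')$ contains variables of two tests with different omitted sorts. We noted this above when $e'$ is a row. When $e'$ is a gadget equation, apply (3) to a pair of columns of $J_c$ other than the pair of its test. One of these two variables is not prescribed.
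- Suppose that $X$ contains no equation of sort $c$, and that all variables of $e$ are prescribed. Then every test with $m_j\ne c$ has a covered witness. Each sort $c'\ne c$ occurs in at least two of these tests, so $X$ consists of one row of each such sort. By (3), every pair of columns belongs to a test with $m_j\ne c$. Hence any two non-checksum entries of the $k+1$ rows are adjacent. They form a $K$-clique, which is a contradiction.

*The $y$-variables.* It remains to satisfy (a) when $e$ is a gadget equation. If $e$ has a $y$-variable outside $\mathrm{var}(X)$, use it to satisfy $e$. Otherwise, the other $k-1$ equations of its gadget lie in $X$. The witness equation is then covered by $X\cup\{e\}$, so it holds by (c). It is the sum of the $k$ gadget equations, and therefore $e$ holds too. ∎
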